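# Graphs of given order and size with maximal $A_\alpha$-index: a sharp threshold, and a complete solution for the signless Laplacian

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\rho_\alpha(G)$ be the largest eigenvalue of $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$. Thus $2\rho_{1/2}$ is the signless Laplacian index. Let $\mathcal G_{n,m}$ be the set of graphs with $n$ vertices and $m$ edges, and let $\mathcal H_{n,m}$ consist of the connected ones. A graph is *extremal* in a class if it maximizes $\rho_\alpha$ there.

We label a threshold graph by $1,\dots,n$ in order of non-increasing degree and write edges as $(p,q)$ with $p<q$. Its edge set is then closed under decreasing either coordinate, and this property characterizes threshold graphs. For $m=\binom c2+R$ with integers $0\le R<c$, define three threshold graphs.

- The *quasi-star* $S_{n,m}$ consists of the lexicographically first $m$ pairs.
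- The *quasi-complete graph* $C_{n,m}$ consists of $K_c$ and the pairs $(1,c+1),\dots,(R,c+1)$.
- The graph $T_{n,m}$ consists of $K_c$ and the lexicographically first $R$ pairs $(p,q)$ with $p\le c<q$.

Two threshold graphs are *mates* if one arises from the other by replacing an edge $(p,p+3)$ by $(p+1,p+2)$. Equivalently, they arise from $K_{1,3}$ and $K_3\cup K_1$ by adding the same sequence of isolated and dominating vertices. With $Q=D+A$, mates have the same $Q$-spectrum and the same coronal $\mathbf 1^T(aI-Q)^{-1}\mathbf 1$ [6, §2.2].

### Previous results

For $\alpha=0$ the problem was solved by Rowlinson [3] in $\mathcal G_{n,m}$ and by Stevanović [5] in $\mathcal H_{n,m}$. For $\alpha\ge\frac12$, the best results I know are the following.

- Zhang, Jin, Wang, Yang and Zhang [7], extending [2], proved that $S_{n,m}$ is the only extremal graph in $\mathcal H_{n,m}$, apart from its mate when $\alpha=\frac12$, provided that $r\ge3$,
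$$n-1\le m\le rn-\tbinom{r+1}2,\qquad n>\tfrac12\left(30r-63+5\sqrt{32r^2-136r+137}\right)\approx 29.1\,r .$$
This covers edge densities $m/\binom n2$ up to about $0.067$.
- For $\alpha=\frac12$, Wang, Ge, Gong and Yuan [6] proved that $S_{n,m}$ is extremal in $\mathcal H_{n,m}$ when $n\ge5$ and $m<(n^2+10n-8)/8$, that is, up to density $1/4$. They also proved that the creation sequence of every extremal graph has at most three pairs of blocks. Finally, they showed that $K_1\vee T_{8,17}$ beats both $S_{9,25}$ and $K_1\vee C_{8,17}$.

### New results

In these statements $n\ge2$ and $n-1\le m\le\binom n2$.

**Theorem A.** *Let $\frac12\le\alpha<1$. Every $G\in\mathcal G_{n,m}$ satisfies*
$$\rho_\alpha(G)\le\max\Big\{\rho_\alpha(S_{n,m}),\ \frac{\sqrt{8m+1}-1}2\Big\}.$$
*If the first term is strictly larger, then $S_{n,m}$ is the only extremal graph in $\mathcal G_{n,m}$ and in $\mathcal H_{n,m}$, apart from its mate (if it has one) when $\alpha=\frac12$.*

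The second term is Stanley's bound [4] for the adjacency matrix.

**Corollary B.** *Let $\frac12\le\alpha<1$.*

1. *The uniqueness conclusion of Theorem A holds if $m\le rn-\binom{r+1}2$ for an integer $r\ge2$ with*
$$n\ge\frac{1+\alpha^2}{2\alpha^2}(r-1)+14 .$$
*In particular, $n\ge2.5r+12$ suffices for every $\alpha$.*
2. *The coefficient $\frac{1+\alpha^2}{2\alpha^2}$ is best possible for each $\alpha$. Part 1 reaches the density $p_\alpha=4\alpha^2/(1+\alpha^2)^2\ge16/25$. If $m/\binom n2\to p\in(p_\alpha,1)$, then for large $n$ the quasi-star is extremal in neither class.*
3. *If $m=\binom c2$ for an integer $c$, then $S_{n,m}$ or $C_{n,m}$ is extremal in $\mathcal G_{n,m}$. If $m-n+1=\binom c2$, then $S_{n,m}$ or $K_1\vee C_{n-1,m-n+1}$ is extremal in $\mathcal H_{n,m}$.*

For the signless Laplacian we solve both problems for all $n$ and $m$.

**Theorem C.** *Let $\alpha=\frac12$ and $m'=m-n+1$.*

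1. *Every extremal graph in $\mathcal G_{n,m}$ is $S_{n,m}$, $C_{n,m}$, $T_{n,m}$, or a mate of one of them.*
2. *Every extremal graph in $\mathcal H_{n,m}$ is $K_1\vee G'$, where $G'$ is $S_{n-1,m'}$, $C_{n-1,m'}$, $T_{n-1,m'}$, or a mate of one of them.*

Since mates have equal index, all extremal graphs are found by comparing three explicit graphs. The example in [6] shows that the third is needed. For $\alpha>\frac12$ above the threshold, we do not identify an extremal graph except in the cases of Corollary B(3).

The induction that deletes an isolated or dominating vertex goes back to Ahlswede and Katona [1]. Stevanović [5] used coronal maximization at a fixed spectral parameter, with fractional comparison graphs, for $\alpha=0$. Step 2 of Lemma 3 adapts a transformation from [7]. Lemma 6 is an edge-by-edge version of a scalar identity in [6], extended to parameters above the eigenvalue.

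## 2. Optimal graphs

Put $\beta=(1-\alpha)/\alpha\in(0,1]$, $\gamma=1+\beta$ and $\varepsilon=1-\beta$. Let $M(G)=D+\beta A$. Its largest eigenvalue is $\lambda(G)=\gamma\rho_\alpha(G)$. We have
$$x^TMx=\sum_{ij\in E}w(x_i,x_j),\qquad w(y,u)=y^2+u^2+2\beta yu .$$
So $M$ is positive semidefinite. Also $M\mathbf 1=\gamma d$, where $d$ is the degree vector.

Every extremal graph in $\mathcal H_{n,m}$ is a threshold graph ([2]; see [7, Lemma 2.5]). The same follows for $\mathcal G_{n,m}$. Indeed, if an edge lay outside a component attaining $\lambda$, moving it to join that component to an outside vertex would increase $\lambda$. So there is one nontrivial component, and it is extremal among connected graphs.

For a graph $G$ of order $n$ and a real *parameter* $a>n-1$, set
$$b=a-n+\gamma>0,\qquad x=(bI+M(\overline G))^{-1}\mathbf 1,\qquad \psi(G)=\mathbf 1^Tx,\qquad z=1-\beta\psi(G).$$
Since $aI-M(G)=bI+M(\overline G)-\beta\mathbf 1\mathbf 1^T$, we have $(aI-M(G))x=z\mathbf 1$, and $z$ has the sign of $a-\lambda(G)$. When $z\ge0$, put $\chi=\psi/z\in(0,\infty]$. This is an increasing function of $\psi$, and it equals $\mathbf 1^T(aI-M)^{-1}\mathbf 1$ when $z>0$. Showing the parameter as a subscript,
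$$\psi_a(K_1\vee G')=\psi_{a-1}(G')+\frac1b,\qquad \chi_a(G'\cup K_1)=\chi_a(G')+\frac1a. \tag{1}$$
In the first identity both graphs have the same $b$.

For graphs $G,G^+$ on the same vertices, with vectors $x,x'$, the resolvent identity gives
$$\psi(G^+)-\psi(G)=x'^T\big(M(G^+)-M(G)\big)x. \tag{2}$$

Let $G$ be a threshold graph with $z\ge0$. By Perron–Frobenius, $x\ge0$, and $x$ is positive on non-isolated vertices. If $N(j)\setminus\{i\}\subseteq N(i)$, subtracting two rows of $(aI-M)x=z\mathbf 1$ gives
$$(a-d_i+\beta A_{ij})(x_i-x_j)=\sum_{l\in N(i)\setminus N[j]}(x_j+\beta x_l). \tag{3}$$
In particular, $x_i\ge x_j$.

Call a threshold graph $G$ *optimal at $a$* if $\psi(G^+)\le\psi(G)\le1/\beta$ for every threshold graph $G^+$ of the same order and size. All these graphs then have $\lambda\le a$.

**Lemma 1.**

1. *If $G'\cup K_1$ is optimal at $a$, so is $G'$. If $K_1\vee G'$ is optimal at $a$, then $G'$ is optimal at $a-1$.*
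2. *Let $m\ge n-1\ge1$. If $G$ is extremal in $\mathcal G_{n,m}$, it is optimal at $\lambda(G)$. If $G$ is extremal in $\mathcal H_{n,m}$, then $G=K_1\vee G'$, where $G'$ is optimal at $\lambda(G)-1$ and $\psi(G')<1/\beta$.*
3. *Let $G$ be optimal, and let $G^+$ be a threshold graph of the same order and size. With $z=z(G)$, every vector $v$ satisfies*
$$2z\mathbf 1^Tv-v^T(aI-M(G^+))v\le z\psi(G).$$
*Equality holds for $G^+=G$ and $v=x$.*

*Proof.* Parts 1 and 2 follow from (1), the sign of $z$, and $\lambda(S_{n,m})>n-1$. For part 3, put $\sigma=\mathbf 1^Tv$. Cauchy–Schwarz gives $v^T(bI+M(\overline{G^+}))v\ge\sigma^2/\psi(G^+)\ge\sigma^2/\psi(G)$. So the left side is at most $z(2\sigma-\sigma^2/\psi(G))\le z\psi(G)$. ∎

## 3. Proof of Theorem A

### 3.1 Fractional cliques

In this section $c\ge1$ is the **real** number with $\binom c2=m$, and $s=n-c$. Put
$$\omega=a-\gamma(c-1)=b+s-\beta c,$$
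and assume $\omega>0$. Define
$$\Delta=(b+s)a+\beta s\omega,\qquad y_0=\frac a\Delta,\qquad u_0=\frac\omega\Delta,\qquad \Psi=cy_0+su_0 .$$
For integer $c$, the numbers $y_0,u_0$ are the entries of $x$ for $K_c\cup sK_1$, and $\Psi$ is its value of $\psi$. In general $1-\beta\Psi=a\omega/\Delta>0$, and
$$X:=\frac{\Psi}{1-\beta\Psi}=\frac c\omega+\frac sa. \tag{4}$$

**Lemma 2.** (a) *Let $G$ be non-regular with $\psi(G)\le\Psi$. Put*
$$V=d^Td-\frac{4m^2}n,\qquad \eta=2m(c-1)-d^Td,\qquad \Gamma=d^TMd-\frac{\gamma(d^Td)^2}{2m}.$$
*Then $\Gamma\ge0$, $\eta\ge0$ and $a\eta V\ge\Gamma(V+\eta)$.*

(b) *If $\overline G$ has $\bar m\ge1$ edges and its degrees satisfy $\sum\bar d_i^{\,2}\le2\bar m\delta$, then*
$$\psi(G)\le\frac nb-\frac{2\gamma\bar m}{b(b+\gamma\delta)}.$$
*The conclusion is strict if the hypothesis is strict. Equality holds if $\beta=1$, $\overline G$ is a star plus isolated vertices, and $\delta=(\bar m+1)/2$. This part does not need $\omega>0$.*

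*Proof.* (a) Cauchy–Schwarz for the form $M$, applied to $\mathbf 1$ and $d$, gives $\Gamma\ge0$. Let $e=d-(2m/n)\mathbf 1$. Then $e^Te=V$ and $e^TMe=\Gamma+\gamma V^2/(2m)$. Since $\psi<1/\beta$, the matrix $aI-M$ is positive definite, so
$$\frac{n^2}\chi\le\min_\xi\,(\mathbf 1+\xi e)^T(aI-M)(\mathbf 1+\xi e)=an-2\gamma m-\gamma^2\Big(\frac aV-\frac\Gamma{V^2}-\frac\gamma{2m}\Big)^{-1}.$$
Also $V+\eta=cs(c-1)^2/n>0$, and (4) gives
$$\frac{n^2}X=an-2\gamma m-\gamma^2\Big(\frac a{V+\eta}-\frac\gamma{2m}\Big)^{-1}.$$
Both expressions in parentheses are positive. Hence $\chi\le X$ implies $a/V-\Gamma/V^2\ge a/(V+\eta)$, which proves (a).

(b) Let $\mu$ be the spectral measure of $M(\overline G)$ with respect to $\mathbf 1$. Then
$$\psi=\frac nb-\frac1b\int\frac{t\,d\mu(t)}{b+t}.$$
The nonnegative measure $t\,d\mu$ has mass $2\gamma\bar m$ and mean $\gamma\sum\bar d_i^{\,2}/(2\bar m)$. Apply Jensen's inequality. For a star and $\beta=1$, this measure is concentrated at $\bar m+1$. ∎

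For a star with $r\ge3$ edges plus isolated vertices, $\eta\ge0$ forces $r=3$. Then $\eta=0$ and $\Gamma=6\varepsilon$. This gives:

(★) *If such a graph has $\psi\le\Psi$, then $r=3$ and $\beta=1$. In that case $\psi=\Psi$, because its mate is a triangle plus isolated vertices.*

### 3.2 Adding an isolated vertex

**Lemma 3.** *If $G=S_{n-1,m}\cup K_1$ is optimal, $m\ge n-1$ and $\omega>0$, then $\psi(G)\le\Psi$.*

*Proof.* Suppose $\psi(G)>\Psi$. Then $S'=S_{n-1,m}$ is not complete, so
$$S'=K_k\vee(K_{1,r}\cup tK_1),\qquad k,t\ge1,\quad r\ge0.$$
Put $H=r+t$, so that $n=k+H+2$. Put also
$$B=b+1+H=a-k+\beta,\qquad F=b+1+\beta H\le B.$$

**Step 1: $(c-1)F<aH$.**

In this step $s,\Delta,y_0,u_0,\Psi$ refer to order $n-1$, where $b$ is replaced by $b'=b+1$. By (1) and (4), $\psi(S')>\Psi$.

Apart from isolated vertices, $\overline{S'}$ is $K_H$ together with a vertex of degree $t$. Write $\bar m=\binom H2+t=\binom h2$, with $h$ real and $H<h\le H+1$. We have
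$$h-H=\frac{2t}{h+H-1}\ge\frac tH,\qquad 2\bar m-H(t+1)=(H-2)(H-t)\ge0.$$
Therefore $\sum\bar d_i^{\,2}=2\bar m(H-1)+t(t+1)\le2\bar m(h-1)$. Lemma 2(b) gives $\psi(S')\le k_1y_1+hu_1$, where
$$k_1=n-1-h,\qquad y_1=\frac1{b'},\qquad u_1=\frac1{b'+\gamma(h-1)}.$$

Next,
$$k_1y_1+hu_1-\Psi=k_1s\big[y_0(y_1+\beta u_1)+u_0(u_1+\beta y_1)\big]-2\gamma\tbinom{c-k_1}2y_0u_1 .$$
For arbitrary integers $1\le k_1<c<n-1$, this is (2) for $K_c\cup sK_1$ and $K_{k_1}\vee hK_1$. Both sides are rational functions of $k_1,c,n,b'$, so the identity holds for real values too.

In our case $\binom c2+\binom h2=\binom{n-1}2$, which says that $\binom{c-k_1}2=k_1s$. So the right side equals
$$\frac{\gamma^2k_1s\,y_1u_1}{\Delta}\Big[a(h-1)-(c-1)\big(b'+\beta(h-1)\big)\Big].$$
It is positive, and $0<h-1\le H$. Hence $a/(c-1)>b'/H+\beta$, as claimed.

For the next two steps write $S'=K_{k^*}\vee(K_{1,r^*}\cup t^*K_1)$, where
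$$(k^*,r^*,t^*)=(k,r,t)\ \text{ if } r\ge1,\qquad (k^*,r^*,t^*)=(k-1,H+1,0)\ \text{ if } r=0.$$
Since $m\ge n-1$, we have $k^*\ge1$. Let $o$ be the isolated vertex of $G$, let $v$ be the centre of $K_{1,r^*}$, and let $l$ be one of its leaves. Let $y$ be the value of $x$ on $K_k$, and $u$ its value on the vertices of degree $k$.

**Step 2: $r^*\le k^*$.**

Suppose $r^*>k^*$. Form $G^+$ by deleting $k^*$ edges of the star and joining $o$ to all of $K_{k^*}$. Let its vector $x'$ have value $y'$ on $K_{k^*}$, and value $u'$ on $o$ and the detached leaves. By (2) and $x_v\le y$,
$$\frac{\psi(G^+)-\psi(G)}{k^*}\ge(y+\beta x_o)(y'-x'_v)-(x_l-x_o)(u'+\beta x'_v).$$
By (3),
$$y'-x_v'\ge\frac{k^*+1}b(x_v'+\beta u'),\qquad x_l-x_o\le\frac{k^*+1}{a-k^*-1}(x_o+\beta y).$$
Now $y+\beta x_o\ge x_o+\beta y>0$ and $x'_v+\beta u'\ge u'+\beta x_v'>0$. Also $a-k^*-1-b=r^*+t^*+1-\gamma>0$. Thus $\psi(G^+)>\psi(G)$, a contradiction.

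**Step 3: $a^2HB\le F^2k(2a-k)$.**

First we show that $x_v+x_l\le y+u$. For $r=0$ this is an equality. For $r\ge1$, (3) gives
$$(b+1)(y-x_v)=t(x_v+\beta u),\qquad (a-k-1)(x_l-u)=u+\beta x_v.$$
Since $(a-k-1)-(b+1)=H-\gamma\ge0$, it follows that $x_l-u\le y-x_v$.

Let $W$ be the vertex set of the star. Delete its $r^*$ edges and replace the entries of $x$ on $W$ by $\hat u=\zeta/(a-k^*)$, where $\zeta=z+\beta k^*y$. Note that $\hat u\le u$. The expression in Lemma 1(3) is stationary in the coordinates of $W$ both before and after this change. Hence it decreases by
$$\zeta\sum_{i\in W}(x_i-\hat u)=r^*\gamma\hat u(x_v+x_l),$$
where the equality follows by summing the rows of $(aI-M)x=z\mathbf 1$ over $W$. Now join $o$ to $r^*$ vertices of $K_{k^*}$, which Step 2 allows. The expression increases by $r^*w(y,x_o)$. So Lemma 1(3) gives
$$w(y,x_o)\le\gamma u(y+u). \tag{5}$$

Put $Y=y+\beta u$ and $U=u+\beta y$. By (3), $x_o+\beta y=(a-k)U/a$. Therefore
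$$w(y,u)-w(y,x_o)=U^2\,\frac{k(2a-k)}{a^2},\qquad w(y,u)-\gamma u(y+u)=Y(y-u).$$
So (5) says that $a^2Y(y-u)\le U^2k(2a-k)$. Again by (3), $(b+1)(y-u)\ge H\gamma u$, that is, $y-u\ge HY/B$. Consequently $U=Y-\varepsilon(y-u)\le FY/B$. Step 3 follows.

**Step 4: contradiction.**

Steps 1 and 3, together with $F\le B$, give
$$a(c-1)<k(2a-k),\qquad B(c-1)^2<Hk(2a-k).$$
Put $j=c-1-k$ and $a_1=a-k$, so $2<a_1<B$. From $c(c-1)=2m\ge k(k+1)+2kH$ we get $j>0$ and
$$2kH\le j(2k+j+1). \tag{6}$$
The first inequality above becomes $kj<a_1(k-j)$, so $j<k$. The second, with (6), gives
$$a_1(k^2-j)<Hk^2\le\tfrac12kj(2k+j+1). \tag{7}$$
Eliminating $a_1$ yields $2(k^2-j)<(k-j)(2k+j+1)$, which is $(j-1)(k+j)<0$. Hence $j<1$, and (6) forces $H=1$. Then $r=0$ and $k=k^*+1\ge2$. But now (7) gives $2(k^2-1)<k^2$, which is false. ∎

### 3.3 Adding a dominating vertex

Fix $b$ and the number $\bar m\ge1$ of non-edges, and treat the order $\nu=c+s$ as a real variable. With $\hat c=c-\frac12$ we have $\bar m=s^2/2+\hat cs$. Thus
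$$\frac{dc}{ds}=-1-\frac{\hat c}s,\qquad \frac{d\nu}{ds}=-\frac{\hat c}s<0.$$
In particular, if $\omega>0$ at $\nu=n$, then $\omega>0$ for all smaller $\nu$.

Put $\Lambda(\nu)=\nu/b-\Psi$. For integer $\nu$, let $\Lambda_S$ be the value of $\nu/b-\psi$ for the quasi-star of order $\nu$ with $\bar m$ non-edges. By (1), $\Lambda_S$ does not depend on $\nu$.

**Lemma 4.** *Suppose $\omega>0$ at $\nu=n$, $\bar m\le\binom{n-2}2$ and $\Lambda(n-1)\le\Lambda_S$. Then $\Lambda(n)\le\Lambda(n-1)$.*

*Proof.* **Step 1: the derivative.** We have
$$\Lambda=\frac sb(1-bu_0)^2+\frac cb(1-by_0)^2+\gamma s(s-1)u_0^2+sc\,w(y_0,u_0),$$
and the right side is stationary in $y_0$ and $u_0$. Put $e=y_0-u_0$ and $Y=y_0+\beta u_0$. Then
$$1-by_0=sY,\qquad 1-bu_0=be+sY,\qquad w(y_0,u_0)-2\gamma u_0^2=2Ye-e^2.$$
Differentiating and using these relations gives $d\Lambda/ds=Y^2\varphi$, where
$$\varphi=\big(b+s-\tfrac12\big)\tau^2+\tau-\frac{\hat cs}b,\qquad \tau=\frac eY=\frac{c-1}K,\qquad K=b+s-1+\varepsilon c.$$
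Since $K=\omega+c-1$, we have $0\le\tau<1$.

**Step 2: $d\varphi/ds<0$ at every zero of $\varphi$.** Put $p=b+s$ and $P=(p-\frac12)\tau+1$. At a zero, $\hat cs=b\tau P$, so $c>1$. If $p<\frac12$, then $\bar m<s^2/2+b<1$, which is impossible. So $P\ge1$. Now
$$\frac{d\varphi}{ds}=\tau^2+\frac sb-\frac{2P-1}K\Big(1+\beta\tau+\frac{\hat c(p-\beta)}{sK}\Big).$$
We have $P/K=\hat cs/(b(c-1))>s/b$. Also $P/s>\hat c/p$ and $\hat c^2>c(c-1)$, while $p>\beta c$ gives $p-\beta>p(c-1)/c$. Hence $P\hat c(p-\beta)/(sK^2)>\tau^2$. Since $2P-1\ge P$, the derivative is negative.

So once $\varphi\ge0$, the function $\Lambda$ decreases for all larger $\nu\le n$. It remains to find $\nu\le n-1$ with $\varphi\ge0$.

**Step 3.** Suppose there is no such $\nu$. Then $\Lambda$ is strictly increasing up to $n-1$. Let $h\le n-2$ be the least positive integer with $\binom h2\ge\bar m$. Then
$$\Lambda(h)<\Lambda(h+1)\le\Lambda_S.$$
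At order $h$ the quasi-star is a star with $r=\binom h2-\bar m\le h-2$ edges plus isolated vertices, and it has $\psi<\Psi$. For $r\le1$ we would have $\psi=\Psi$, and (★) excludes $r\ge3$. So $r=2$.

At order $\nu=h+1\ge5$, the quasi-star therefore has $\nu+1$ edges and degrees $\nu-1,3,2,2,1,\dots,1$. It satisfies $\psi\le\Psi$. Put $\delta=d^Td/(2\nu+2)=\frac{\nu-2}2+\frac8{\nu+1}$. For $\nu\ge8$,
$$\delta(\delta+1)>\frac{\nu(\nu-2)}4+\frac{8(\nu-1)}{\nu+1}>2\nu+2=c(c-1).$$
So $\eta<0$, contrary to Lemma 2(a).

For $\nu=5,6,7$, Lemma 2(a) gives $b\ge\Gamma(1/V+1/\eta)-\nu+2-\varepsilon$, with the following values.

| $\nu$ | $c$ | $V$ | $\eta$ | $\Gamma$ | consequence |
|---|---|---|---|---|---|
| 5 | $4$ | $26/5$ | $2$ | $(10+25\varepsilon)/3$ | $13b+9\ge62\varepsilon$ |
| 6 | $(1+\sqrt{57})/2$ | $34/3$ | $7\sqrt{57}-51<1.85$ | $(52+170\varepsilon)/7$ | $b>0.6+14\varepsilon$ |
| 7 | $(1+\sqrt{65})/2$ | $136/7$ | $8\sqrt{65}-64<0.5$ | $14+52\varepsilon$ | $b>23+103\varepsilon$ |

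Put $\kappa=s-1+\varepsilon c\ge0$ and $\mu=c(c-1)/(\hat cs)$. The inequality $\varphi>0$ is equivalent to
$$(b+\kappa)^2<\mu b\Big(b+s+\varepsilon-\frac{c+1}{2c}\Big).$$
Since $c\ge4$, it follows from
$$\kappa\le1.5b\qquad\text{and}\qquad 3.5\kappa<(\mu-1)b+\mu\big(s+\varepsilon-\tfrac58\big). \tag{8}$$
We check (8) in each case.

- For $\nu=5$, we have $\kappa=4\varepsilon$ and $\mu=24/7$. The condition $\omega>0$ gives $b>3-4\varepsilon$. With the table this gives $16b>50\varepsilon$, so $\kappa\le1.5b$. The second inequality in (8) reads $17b+9>74\varepsilon$. It holds because $(13b+9)+4b>74.5\varepsilon$.
- For $\nu=6$, we have $\kappa<0.73+4.28\varepsilon$, $\mu>2$ and $s>1.7$. The table gives the second inequality. The condition $\omega>0$ gives $b>2.5-4.3\varepsilon$, and averaging this with the table gives $b>\kappa$.
- For $\nu=7$, we have $\kappa<1.5+4.6\varepsilon$ and $\mu>1.6$. The table gives both inequalities.

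Thus $\varphi>0$ at $\nu=h+1\le n-1$, a contradiction. ∎

### 3.4 The induction

**Proposition 5.** *If $G$ is optimal, $\omega>0$ and $\psi(G)>\Psi$, then $G$ is a quasi-star, or $\beta=1$ and $G$ is the mate of one.*

*Proof.* Call the graphs in the conclusion *good*. We use induction on $n$. Complete graphs are good, so assume $G$ has $\bar m\ge1$ non-edges. A threshold graph has an isolated or a dominating vertex.

Suppose $G=G'\cup K_1$. By Lemma 1, (1), (4) and induction, $G'$ is good. Hence $S_{n-1,m}\cup K_1$ is optimal, with the same $\psi$ as $G$. Lemma 3 gives $m\le n-2$. So $S_{n-1,m}\cup K_1=S_{n,m}$, and $G$ is good.

Suppose $G=K_1\vee G'$. If $G'$ is good, so is $G$. Otherwise, let $S'$ and $\Psi'$ be the quasi-star and the fractional value for the order, size and parameter of $G'$. Optimality and induction give $\psi(S')\le\psi(G')\le\Psi'$.

If $\bar m>\binom{n-2}2$, then $S'$ is a star plus isolated vertices. It has at least three edges, since $G'\ne S'$. By (★), $\beta=1$ and $G'$ has exactly three edges, so $G'$ is the mate of $S'$. This is a contradiction.

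If $\bar m\le\binom{n-2}2$, Lemma 4 gives $\psi(G)\le\Psi'+1/b\le\Psi$, again a contradiction. ∎

*Proof of Theorem A.* Let $G$ be extremal in $\mathcal G_{n,m}$, and take $a=\lambda(G)$. Suppose $\rho_\alpha(G)>c-1=(\sqrt{8m+1}-1)/2$. Then $\omega>0$ and $\psi(G)=1/\beta>\Psi$, so Proposition 5 applies. The statement for $\mathcal H_{n,m}$ follows because $S_{n,m}$ is connected. ∎

## 4. Proof of Corollary B

Let $S_k=K_k\vee hK_1$ with $h=n-k$. It has $m_k=kn-\binom{k+1}2$ edges. For $1\le k\le n-2$, put $\rho=\rho_\alpha(S_k)$, $g=\rho+1-k>1$ and $t=\beta k$. The quotient matrix gives $(\gamma\rho-k)(\gamma g-h)=\beta^2kh$, that is,
$$h=g+\frac{\beta g(g-1)}{g-1+t}. \tag{9}$$
The right side increases with $g$. From (9) we obtain
$$\rho(\rho+1)-2m_k=\frac{g(g-1)(g-1-t)}{g-1+t}, \tag{10}$$
$$\rho(\rho+1)-2m_{k+1}=\frac{g-1}{g-1+t}\big[(g-1)(g-2)-2\beta g-t(g+2)\big]. \tag{11}$$
Put $L=1+\beta+\beta^2/2=(1+\alpha^2)/(2\alpha^2)$.

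**Part 1.** Choose $1\le k\le r-1$ with $m_k\le m\le m_{k+1}$. The hypothesis gives $h\ge(L-1)k+14=t(1+\beta/2)+14$. At $g=t+7$, the right side of (9) is at most $t+7+\beta(t/2+7)\le h$. Hence $g\ge t+7$, and the bracket in (11) is at least $16$. So $\rho(\rho+1)>2m$. Since $\rho_\alpha(S_{n,m})\ge\rho$, Theorem A applies.

**Part 2.** Note that $p_\alpha=1-(1-1/L)^2$. Let $k$ be least with $m\le m_k$. Then $k/n\to\xi\in(1/L,1)$. By (9), $g/n$ tends to the positive solution $g_0$ of
$$1-\xi=g_0+\frac{\beta g_0^2}{g_0+\beta\xi}.$$
At $g_0=\beta\xi$ the right side would be $(L-1)\xi>1-\xi$. So $g_0<\beta\xi$, and (10) gives $\rho_\alpha(S_{n,m})\le\rho\le\sqrt{2m}-\Omega(n)$. On the other hand, the connected graph $K_1\vee C_{n-1,m-n+1}$ contains a clique of order $\sqrt{2m}-O(1)$.

**Part 3.** The first claim is immediate from Theorem A. For the second, take $G=K_1\vee G'$ as in Lemma 1(2), and let $C=C_{n-1,m-n+1}$. Then $\psi(C)\le\psi(G')<1/\beta$, so $\omega>0$ and $\Psi=\psi(C)$. By Proposition 5, $G'$ has the same $\psi$ as $C$ or as the quasi-star. By (1), the join of that graph with $K_1$ has $z=0$ at $a=\lambda(G)$, so it is extremal. ∎

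## 5. Proof of Theorem C

Now $\beta=1$ and $b=a-n+2$. In this section $c$ is an integer.

### 5.1 Edge weights

For integers $i<a$, put
$$f(i)=\frac1{(a-i)(a-i+1)}.$$
Give the pair $(p,q)$ the *weight* $f(p)f(q-2)$. Let $\Phi(G)$ be the total weight of the edges of a threshold graph $G$. Weights do not change when $a$ and all labels are shifted by the same integer.

**Lemma 6.** *If $z\ge0$, then*
$$\Phi(G)=\frac{f(0)}2-\frac z{a(a+bz)}.$$
*Hence an optimal graph maximizes $\Phi$ among threshold graphs of its order and size.*

*Proof.* For $K_1$ both sides vanish. Adding an isolated vertex preserves $z=0$. If $z>0$, it increases $a/z=a+a\chi$ by $1$ and decreases $b$ by $1$. So neither side changes.

If $G=K_1\vee G'$, the values of $a,b,z$ for $G'$ are $a-1,\ b,\ z+1/b$. So $a+bz$ is the same for both graphs. Since $\frac z{a(a+bz)}=\frac1{ab}-\frac1{b(a+bz)}$, the right side increases by
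$$\frac{f(0)-f(1)}2+\frac{f(1)}b=f(1)\Big(\frac1b-\frac1{a+1}\Big)=\sum_{q=2}^nf(1)f(q-2).$$
This is the weight of the new edges. The last assertion holds because the right side is strictly decreasing in $z$. ∎

We use four facts about the weights.

**(W1)** Both $f(i)$ and $f(i+1)/f(i)$ are strictly increasing. Hence $f(i)f(j)<f(i')f(j')$ whenever $i+j\le i'+j'$ and $\max(i,j)<\max(i',j')$.

**(W2)** By telescoping, the mean of $f(p)$ over $i<p\le j$ is $1/((a-i)(a-j))$.

**(W3)** The triangle $\nabla(k,c)=\{(p,q):k<p<q\le c\}$ has total weight $\binom{c-k}2f(k)f(c-1)$. By shifting we may take $k=0$. The formula then follows by induction on $c$, using (W2) and $(c-1)(a-c)+2(a+1)=(c+1)(a-c+2)$.

**(W4)** For $1\le k\le c<n$, the rectangle $\square(k,c)=\{(p,q):1\le p\le k,\ c<q\le n\}$ has mean weight
$$\mu(k,c)=\frac1{a(a-k)(a-c+2)(a-n+2)}.$$
Consequently,
$$\mu(k,c)\le f(k+1)f(c-1)\iff a(n-c-1)\le(k+1)(a-c+1), \tag{12}$$
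$$\mu(k,c+1)<f(k)f(c-1)\iff a(n-c)<(k-1)(a-c+2). \tag{13}$$

Given a number $\theta$, the *excess* $E$ of a set of pairs is the sum of (weight $-\,\theta$) over the set. Graphs of equal size can be compared by their excess.

Let $S$ be a quasi-star with $S_k\subseteq S\subseteq S_{k+1}$, and let $1\le k<c<n$. Then
$$E(S)\ge E(K_c)+E(\square(k,c))\qquad\text{for }\theta=f(k+1)f(c-1). \tag{14}$$
Indeed, $(k+1,q)$ has negative excess exactly when $q\le c$. So $E(S)$ is at least the excess of $(K_c\cup\square(k,c))\setminus\nabla(k+1,c)$, and the triangle has excess zero by (W3).

If an optimal graph has at least $\binom c2$ edges, then $a\ge\lambda(K_c)=2(c-1)$. Equivalently,
$$a\le2B,\qquad\text{where } B=a-c+1. \tag{15}$$

### 5.2 The induction

By Lemma 1(2), Theorem C follows from the next proposition.

**Proposition 7.** *For $\beta=1$, every optimal graph is of type $S$, $C$ or $T$, or is a mate of such a graph.*

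*Proof.* We use induction on the order, starting from $K_1$. Let $G$ arise from $G'$ by adding an isolated or a dominating vertex. Then $G'$ is optimal. Passing to a mate preserves optimality and commutes with both additions, and each graph has at most one mate. So we may assume that $G'$ is of type $S$, $C$ or $T$.

Let $n,m,a$ be the order, size and parameter **of $G'$**. Label the new vertex $n+1$ if it is isolated and $0$ if it is dominating, so that the same weights serve for $G$ and $G'$. Write $m=\binom c2+R$ with $0\le R<c$, and put $s=n-c$ and $\sigma=s-1$. Abbreviate $S_{n,m},C_{n,m},T_{n,m}$ to $S,C,T$.

The graph $K_1\vee S$ is of type $S$, and $C\cup K_1$ is of type $C$. Four cases remain. Every rearrangement below produces a threshold graph.

**Case 1: $G=S\cup K_1$.**

If $m\le n-1$, then $G$ is a quasi-star. Next suppose $\bar m=\binom n2-m\le n-1$. Every graph with $\bar m$ edges has $\sum d_i^2=\sum_{ij\in E}(d_i+d_j)\le\bar m(\bar m+1)$, with equality only if its edges form a star or a triangle. The non-edges of $C$ form a star. By Lemma 2(b) and optimality, $S$ is $C$ or its mate, and we are done.

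Now let $m\ge n$ and $\bar m\ge n$, so $s\ge2$. We derive a contradiction. Let $S$ consist of $S_k$ and $r$ further edges at vertex $k+1$, where $k\ge1$ and $1\le r<h=n-k$. Then $h\ge3$ and $c\ge k+2$.

Suppose $k<h$, and put $t=\min(k,r)$. For $1\le p\le t$, replace $(k+1,\,k+1+r-t+p)$ by $(p,n+1)$. The sum of the two arguments of $f$ increases by $h-1-\max(k,r)\ge0$, and their maximum strictly increases. By (W1), $G$ is not optimal.

So $k\ge h$. The inequality $m_k<\binom{c+1}2$ gives
$$k(s-1)<\tbinom{h-s+1}2\le\tbinom{k-s+1}2.$$
If $2s\ge k$, the right side is at most $k(s+1)/4\le k(s-1)$, which is impossible. Hence $2s\le k-1$.

Let $j=k+1$ if $(k+1,c+1)\in S$, and $j=k$ otherwise. Take $\theta=f(j)f(c-1)$. Then $E(S)\le E(S_j)$. Indeed, for $j=k+1$ the pairs in $S_j\setminus S$ have positive excess, and for $j=k$ the pairs in $S\setminus S_j$ have weight at most $f(k+1)f(c-2)\le\theta$.

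The pair $(p,c+1)$ has nonpositive excess exactly when $p\le j$. Therefore
$$E(C)\ge E\big(K_c\cup\{(p,c+1):p\le j\}\big)=E(S_j)+E(\nabla(j,c))-E(\square(j,c+1)).$$
The triangle has excess zero. The rectangle has negative excess by (13), (15) and $2s\le j-1$. So $E(C)>E(S)$, contradicting the optimality of $G'$.

**Case 2: $G=T\cup K_1$.**

If $R\le s$, then $G$ is of type $T$. If $s\le1$, it is of type $C$. Otherwise write $R=ks+r$ with $k\ge1$ and $1\le r\le s$. Replacing $(k+1,c+r)$ by $(1,n+1)$ cannot increase $\Phi(G)$, so
$$\varrho:=\frac{f(n-1)}{f(n-2)}\le\frac{f(k+1)}{f(1)}.$$
By (W1), $f(p+k)\ge\varrho f(p)$ for $p\ge1$, and $f(i+1)<\varrho f(i)$ for $i<n-2$.

List the edges $(p,c+j)$ of $T\setminus K_c$ by increasing $j$, and then by increasing $p$. Map them in this order to $(1,c+1),\dots,(R,c+1)$. The image of $(p,c+j)$ has first coordinate at least $p+k(j-1)$. So edges with $j=1$ are fixed, and all others strictly gain weight. Hence $\Phi(C)>\Phi(T)$, a contradiction.

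**Case 3: $G=K_1\vee C$.**

If $R\le1$ or $s\le1$, then $C=T$ and Case 4 applies. So let $R,s\ge2$, whence $c\ge3$. We derive a contradiction.

If $R\le s$, replacing $(p,c+1)$ by $(1,c+p)$ for $2\le p\le R$ improves $C$, by (W1). So $R>s$.

Suppose $R+\sigma\le c$, and consider two rearrangements of $G$:

- replace the edges $(0,q)$, $c+2\le q\le n$, by the pairs $(p,c+1)$, $R<p\le R+\sigma$;
- replace the edges $(p,c+1)$, $R-\sigma<p\le R$, by the pairs $(1,q)$, $c+2\le q\le n$.

Since $f$ is strictly increasing, the two gains have positive sum. This contradicts optimality, so $R+\sigma>c$.

We claim that $a\sigma\le cB$. Choose $k$ with $m_k\le m<m_{k+1}$. Since $n\le m<\binom{c+1}2$, we have $1\le k<c$.

If $R\le k+1$, take $\theta=f(k+1)f(c-1)$. Then $E(S)\le E(C)\le E(K_c)$. By (14) and (12), $a\sigma\le(k+1)B\le cB$.

If $R\ge k+2$, take $\theta=f(k+1)f(c)$. The excess of $K_c\cup\{(p,c+1):p\le i\}$ is convex in $i$. At $i=c$ it equals $E(K_{c+1})$. At $i=k+1$, by (W3), it equals $E(K_{c+1})+E(\nabla(k+1,c))\le E(K_{c+1})$. Hence $E(S)\le E(C)\le E(K_{c+1})$. Now (14) and (12), with $c+1$ in place of $c$, give $a(\sigma-1)\le(k+1)(B-1)$. By (15), $a\sigma\le(k+3)B\le cB$. This proves the claim.

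Put $t=c-R$, so $1\le t<\sigma$. Replace the edges $(0,q)$, $n-t<q\le n$, by the pairs $(p,c+1)$, $R<p\le c$. Let $\xi=(a-c)/a\in(0,1)$. The claim says that $B-\sigma\ge\xi B$. By (W2), the ratio of added weight to removed weight is
$$\frac{a(a+1)(B-\sigma)(B-\sigma+t)}{B(B+1)(a-c)(a-c+t)}\ge\frac{(\xi B+t)/(B+1)}{(\xi a+t)/(a+1)}>1,$$
since $t>\xi$ and $B<a$. This is a contradiction.

**Case 4: $G=K_1\vee T$.**

The graph $G$ consists of a clique of order $c_0=c+1$, a further $s$ vertices, and the lexicographically first $R_0=R+s$ pairs between them. If $R_0<c_0$, then $G$ is of type $T$. So assume $R_0\ge c_0$, whence $s\ge2$.

Write $R_0=\ell s+r$ with $0\le r<s$, so that $1\le\ell<c_0$. Deleting $\ell$ dominating vertices leaves an optimal graph $Z$. From now on, $n,m,a$ refer to $Z$ and $c=c_0-\ell$. We redefine $S=S_{n,m}$ and $B=a-c+1$ accordingly; $s$ and $\sigma$ are unchanged. Thus $Z$ consists of $K_c$ and the edges $(1,c+1),\dots,(1,c+r)$. The deleted vertices get the labels $1-\ell,\dots,0$.

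If $c\le2$, then $G$ is a quasi-star. So let $c\ge3$. Choose $k$ with $m_k\le m<m_{k+1}$, so $0\le k<c$. Take $\theta=f(k+1)f(c-1)$.

If $k=0$, then $Z\setminus S=\nabla(1,c)$ has excess zero. The set $S\setminus Z$ consists of $\binom{c-1}2$ pairs $(1,q)$ with $q>c+r$, and these have positive excess unless $q=c+1$. Optimality forces $c=3$ and $r=0$. Then $G$ is the mate of a quasi-star.

Let $k\ge1$. We derive a contradiction. By (14) and optimality, $E(\square(k,c))\le E(Z\setminus K_c)$. The set $Z\setminus K_c$ has $r<ks$ edges and total weight at most $r\mu(k,c)$. Hence $\mu(k,c)\le\theta$, and (12) gives $a\sigma\le(k+1)B$. We deduce that
$$a\sigma\le\tfrac12(c+1)B. \tag{16}$$
This is immediate if $k\le(c-1)/2$. If $k\ge c/2$, then $m_k\le m$ gives
$$(k-1)s<ks-r\le\tbinom{c-k}2\le\tfrac c4(k-1).$$
So $s<c/4$, and (16) follows from (15).

In $G$, add the $c-\min(r,1)$ missing pairs $(p,c+1)$. By (W2), their mean weight is at least
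$$\frac1{a(B-1)B(B+1)}.$$
The number of edges $(p,q)$ of $G$ with $q\ge c+2$ is $R_0-\ell-\min(r,1)\ge c-\min(r,1)$. Delete the lexicographically last $c-\min(r,1)$ of them. Each has $p\le0$, or has $p=1$ and $q<n$. So by (W1) each has weight at most
$$f(0)f(n-2)=\frac1{a(a+1)(B-\sigma)(B-\sigma+1)}.$$
By (16) and $c\ge3$,
$$\frac{(B-\sigma)(B-\sigma+1)}{B(B+1)}\ge\Big(1-\frac{c+1}{2a}\Big)^2>1-\frac{c+1}{a+1}=\frac{B-1}{a+1}.$$
Thus the added weight exceeds the removed weight, contradicting the optimality of $G$. This proves Proposition 7 and Theorem C. ∎
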